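# A short proof of the lasso error bounds for stable Gaussian time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basu and Michailidis (2015) proved that the lasso is consistent under high-dimensional scaling in two Gaussian time series models: (a) stochastic regression with serially correlated errors and (b) sparse vector autoregression (VAR), fitted by least squares or by likelihood. We give a short, self-contained proof of both results. The restricted eigenvalue condition follows from a chi-square lower tail at finitely many integer vectors and an exact second-moment identity. The deviation condition follows from the Gaussian moment generating function. No nets, convex hull approximations, chaining or cross-spectra are needed. The resulting sample size is linear in the spectral condition number, where the original is quadratic.

## 1. Introduction

Error bounds for the lasso rest on two properties of the data. The Gram matrix must be bounded below in nearly sparse directions, which is the restricted eigenvalue (RE) condition. The predictors must also be almost orthogonal to the noise, which is the deviation condition. Basu and Michailidis (2015), henceforth BM, verified both for stationary Gaussian processes, with constants governed by the spectral density. Their main result is the ensuing error bound for the two models below, given in their Propositions 3.1–3.3 and 4.1–4.3. We prove all six propositions, keeping their numbering.

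**Stochastic regression.** Here
$$y^t=\langle\beta^*,X^t\rangle+\varepsilon^t,\qquad t=1,\dots,n,\tag{1.1}$$
where $\{X^t\}$ in $\mathbb R^p$ and $\{\varepsilon^t\}$ in $\mathbb R$ are independent, centered, stationary Gaussian processes with bounded spectral densities. With $Y$, $\mathcal X$ and $E$ the stacked responses, predictors and errors, the lasso $\hat\beta$ is any minimizer of $\|Y-\mathcal X\beta\|^2/n+\lambda\|\beta\|_1$.

**Vector autoregression.** Here
$$X^t=A_1X^{t-1}+\dots+A_dX^{t-d}+\varepsilon^t,\qquad \varepsilon^t\overset{\text{i.i.d.}}{\sim}N(0,\Sigma),\quad\Sigma\succ0,\tag{1.2}$$
and the sparse matrices $A_h$ are estimated by $\ell_1$-penalized least squares or log-likelihood.

The RE condition is the hard part. BM apply the Hanson–Wright inequality to a fixed vector and extend the bound to all sparse vectors by a net. They then reach nearly sparse vectors by a convex hull argument, as in Loh and Wainwright (2012). For the deviation condition they polarize and bound a cross-spectral density.

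We replace both extensions by one averaging step. A vector of unit $\ell_1$-norm is the mean of a random signed coordinate vector. A sum of $s$ independent copies takes only finitely many values, so a union bound controls a quadratic form at all of them. The expectation of the form can then be computed exactly.

The averaging device is Maurey's [Pisier (1981)]. Its closest statistical use is the transfer principle of Oliveira (2016), also used by Lecué and Mendelson (2017). That principle takes as input a lower bound on *all* sparse vectors, which needs a separate uniform argument. The fact that a finite grid suffices is known in quadratic optimization over the simplex [Bomze and de Klerk (2002), Nesterov (2003), de Klerk, Laurent and Sun (2015)]. Our contribution is to take the union bound on that grid, and to obtain the pointwise bound from the lower spectral bound alone. We have not found this combination in the literature.

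**Outline of the paper.** Section 2 states and proves the two probability bounds. Sections 3 and 4 give the results for (1.1) and (1.2) and compare them with earlier work. The Appendix contains the short deductions.

**Notation.** $\|\cdot\|$ is the Euclidean norm, $e_j$ is the $j$th unit vector, and $\preceq$ is the semidefinite order. $\Lambda_{\min}$ and $\Lambda_{\max}$ denote extreme eigenvalues. We write $a\succsim b$ if $a\ge Cb$ for a sufficiently large absolute constant $C$. The vector $\beta^*$ has support $J$ with $|J|\le k$, where $k\ge1$. On the cone $\mathcal C(J)=\{v:\|v_{J^c}\|_1\le3\|v_J\|_1\}$ we have
$$\|v\|_1\le4\sqrt k\,\|v\|.\tag{1.3}$$
The thresholded estimate is $\tilde\beta_j=\hat\beta_j\mathbf 1\{|\hat\beta_j|>\lambda\}$. Designs have at least two columns.

## 2. Probability bounds for Gaussian time series

### 2.1. Spectral measures of stability

Let $\{X^t\}$ be centered, stationary and Gaussian, with bounded spectral density $f_X$, so that $\mathbb E\,X^t(X^{t+h})'=\int_{-\pi}^\pi f_X(\theta)e^{ih\theta}d\theta$. As in BM, $\mathfrak m(f_X)$ and $\mathcal M(f_X)$ are the essential infimum of $\Lambda_{\min}(f_X)$ and the essential supremum of $\Lambda_{\max}(f_X)$. Also $\mathcal M(f_X,k)$ is the largest value of $\mathcal M$ over subprocesses with at most $k$ coordinates. We need only
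$$m=2\pi\,\mathfrak m(f_X),\qquad M=2\pi\,\mathcal M(f_X,1)\ge m,$$
and we exclude the trivial case $M=0$.

For finitely many $w_t\in\mathbb R^p$, put $G(\theta)=\sum_tw_te^{it\theta}$. Then $\operatorname{Var}(\sum_tw_t'X^t)=\int G^*f_XG$ and $\int\|G\|^2=2\pi\sum_t\|w_t\|^2$. This gives the classical Toeplitz bounds
$$\operatorname{Var}\Big(\sum_tw_t'X^t\Big)\ge m\sum_t\|w_t\|^2,\qquad\operatorname{Var}\Big(\sum_tb_tX_j^t\Big)\le M\sum_tb_t^2.\tag{2.1}$$

Next let $\xi\sim N(0,Q)$ in $\mathbb R^\ell$. Then $\|\xi\|^2$ is distributed as $\sum_iq_ig_i^2$, where the $q_i$ are the eigenvalues of $Q$ and the $g_i$ are independent standard normals. The Chernoff bound for the tail of $\chi^2_\ell$ beyond $x\ell$ is $(xe^{1-x})^{\ell/2}$. Taking $x=3/4$ and $x=2$ gives
$$\begin{aligned}Q\succeq aI&\ \Longrightarrow\ \mathbb P\big[\|\xi\|^2<\tfrac34a\ell\big]\le e^{-\ell/64},\\ Q\preceq aI&\ \Longrightarrow\ \mathbb P\big[\|\xi\|^2>2a\ell\big]\le e^{-\ell/64}.\end{aligned}\tag{2.2}$$

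### 2.2. The two main bounds

Fix $d\ge1$ and put $r=dp$. Let $\mathcal X$ be the $n\times r$ matrix with rows $((X^{t-1})',\dots,(X^{t-d})')$ for $n$ consecutive times $t$, and let $S=\mathcal X'\mathcal X/n$. Up to a time shift, $d=1$ is the design of (1.1). By (2.1) each column of $\mathcal X$ has covariance $\preceq MI$, so (2.2) gives
$$\mathbb P(\mathcal E^c)\le re^{-n/64},\qquad\text{where }\mathcal E=\{\max_jS_{jj}\le2M\}.\tag{2.3}$$

**Proposition 2.1 (Gram matrix).** *Let $s\ge2$ be an integer and $n\ge2^{10}ds\log(e+r/s)$. With probability at least $1-2e^{-n/(256d)}$,*
$$v'Sv\ge\frac{3m}4\|v\|^2-\frac{4M}s\|v\|_1^2\qquad\text{for all }v\in\mathbb R^r.$$

**Proposition 2.2 (Cross products).** *Let $\sigma>0$, and let $H$ be a random $n\times L$ matrix. Suppose each column $\zeta$ of $H$ satisfies one of the following.*

*(a) $\zeta$ is centered Gaussian, independent of $\mathcal X$, with covariance $\preceq\sigma^2I$.*

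*(b) For some filtration $(\mathcal F_t)$, row $t$ of $\mathcal X$ is $\mathcal F_{t-1}$-measurable, while $\zeta_t$ is $\mathcal F_t$-measurable, independent of $\mathcal F_{t-1}$, and centered Gaussian with variance at most $\sigma^2$.*

*Put $q=rL$. If $n\ge128\log q$, then with probability at least $1-3/q$,*
$$\max_{j,l}\frac{|(\mathcal X'H)_{jl}|}n\le\sigma\sqrt{\frac{8M\log q}n}\le\sqrt2\,(M+\sigma^2)\sqrt{\frac{\log q}n}.$$

**Proof of Proposition 2.1.** Put $B=S-\frac34mI$.

*One vector.* Fix $z=(z_1,\dots,z_d)\in\mathbb R^r$ and let $\xi=\mathcal Xz$, so that $\xi_t=\sum_hz_h'X^{t-h}$. Split the times into their $d$ residue classes modulo $d$. Within a class $R$ the windows $\{t-d,\dots,t-1\}$ are disjoint, so (2.1) gives
$$\operatorname{Var}\Big(\sum_{t\in R}b_t\xi_t\Big)\ge m\|z\|^2\sum_{t\in R}b_t^2.$$
Thus $\operatorname{Cov}(\xi_R)\succeq m\|z\|^2I$. If $z'Bz<0$, then $\|\xi_R\|^2<\frac34m\|z\|^2|R|$ for some class $R$. Since $|R|\ge\lfloor n/d\rfloor\ge n/(2d)$, (2.2) yields
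$$\mathbb P[z'Bz<0]\le d\,e^{-n/(128d)}.$$

*The grid.* Let $\mathcal Z$ be the set of sums of $s$ vectors from $\{\pm e_1,\dots,\pm e_r\}$, with repetitions allowed. Its cardinality $K$ satisfies
$$r\le K\le\binom{2r+s-1}s\le\big(e(1+2r/s)\big)^s\le(e+r/s)^{2s}\le e^{n/(512d)}.$$
Hence $\mathcal E$ holds and $z'Bz\ge0$ for all $z\in\mathcal Z$, except with probability at most
$$(r+dK)e^{-n/(128d)}\le2K^2e^{-n/(128d)}\le2e^{-n/(256d)}.$$

*All vectors.* Fix a realization of the data with these two properties. By homogeneity, assume $\|v\|_1=1$. Draw $u_1,\dots,u_s$ independently, each equal to $\operatorname{sign}(v_j)e_j$ with probability $|v_j|$. Each has mean $v$, and $z=u_1+\dots+u_s$ lies in $\mathcal Z$. Averaging over the $u_i$,
$$0\le\mathbb E_u[z'Bz]=s(s-1)\,v'Bv+s\sum_j|v_j|B_{jj}\le s(s-1)\,v'Bv+2Ms.$$
Therefore $v'Bv\ge-2M/(s-1)\ge-4M/s$. ∎

**Proof of Proposition 2.2.** For a column $x$ of $\mathcal X$, a column $\zeta$ of $H$ and any real $\theta$,
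$$\mathbb E\exp\big(\theta x'\zeta-\tfrac12\theta^2\sigma^2\|x\|^2\big)\le1.$$
In case (a), this follows by conditioning on $\mathcal X$. In case (b), the exponential is a product of factors $\exp(\theta x_t\zeta_t-\frac12\theta^2\sigma^2x_t^2)$, each with conditional mean at most one given $\mathcal F_{t-1}$.

Take $u=\sigma\sqrt{8M\log q/n}$ and $\theta=\pm u/(2M\sigma^2)$. On $\mathcal E\cap\{\pm x'\zeta>nu\}$ the exponent is at least $nu^2/(4M\sigma^2)=2\log q$. By Markov's inequality, this event has probability at most $q^{-2}$. There are $2q$ such events, and $\mathbb P(\mathcal E^c)\le1/q$ by (2.3). Finally, $2\sigma\sqrt M\le M+\sigma^2$. ∎

The second proof is the standard exponential supermartingale argument. See de la Peña (1999) and, for autoregressions, Simchowitz et al. (2018).

## 3. Regression with stochastic predictors

Consider (1.1), and put $\kappa=\mathcal M(f_X,1)/\mathfrak m(f_X)$ and $\alpha_{\rm RE}=\pi\mathfrak m(f_X)$.

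**Proposition 3.1 (Restricted eigenvalue).** *If $\mathfrak m(f_X)>0$ and $n\succsim\kappa k\log(e+p/k)$, then with probability at least $1-2e^{-n/256}$,*
$$\|\mathcal Xv\|^2/n\ge\alpha_{\rm RE}\|v\|^2\qquad\text{for all }v\in\mathcal C(J).$$

**Proposition 3.2 (Deviation condition).** *If $n\ge128\log p$, then with probability at least $1-3/p$,*
$$\|\mathcal X'E/n\|_\infty\le\lambda_0:=2\sqrt2\,\pi\,[\mathcal M(f_X,1)+\mathcal M(f_\varepsilon)]\sqrt{(\log p)/n}.$$

**Proposition 3.3 (Estimation and prediction error).** *Under the assumptions of Proposition 3.1, let $\lambda\ge4\lambda_0$. With probability at least $1-5/p$, every lasso solution satisfies*
$$\|\hat\beta-\beta^*\|\le\frac{3\lambda\sqrt k}{2\alpha_{\rm RE}},\qquad\|\hat\beta-\beta^*\|_1\le\frac{6\lambda k}{\alpha_{\rm RE}},$$
$$\frac1n\|\mathcal X(\hat\beta-\beta^*)\|^2\le\frac{9\lambda^2k}{4\alpha_{\rm RE}},\qquad|\operatorname{supp}(\tilde\beta)\setminus J|\le\frac{6k}{\alpha_{\rm RE}}.$$

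**Comparison with earlier results.** In place of $\kappa$, BM have the square of $\mathcal M(f_X,2k)/\mathfrak m(f_X)$ in Proposition 3.1 and the square of $\mathcal M(f_X,k)/\mathfrak m(f_X)$ in Proposition 3.3. Both ratios are at least $\kappa\ge1$. Their logarithmic factors, $\log(c_0p/k)$ and $\log p$, are covered because $\log(e+p/k)\le\min\{\log(4p/k),3\log p\}$ for $k\le p$. Their four error constants are $2,8,4,24$. The statements above therefore imply theirs.

For independent rows, $\kappa$ is the largest variance divided by the smallest eigenvalue of the covariance matrix. This is the factor obtained by Raskutti, Wainwright and Yu (2010) from Gaussian comparison inequalities.

## 4. Sparse VAR models

Let $\mathcal A(z)=I-\sum_hA_hz^h$. We assume stability, meaning $\det\mathcal A(z)\ne0$ for $|z|\le1$, so that $X^t$ is a function of $\{\varepsilon^u:u\le t\}$. Let $\mu_{\min}(\mathcal A)$ and $\mu_{\max}(\mathcal A)$ be the extreme eigenvalues of $\mathcal A(z)^*\mathcal A(z)$ over $|z|=1$. Put
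$$\alpha=\frac{\Lambda_{\min}(\Sigma)}{2\mu_{\max}(\mathcal A)},\qquad\omega_*=d\,\frac{\Lambda_{\max}(\Sigma)\,\mu_{\max}(\mathcal A)}{\Lambda_{\min}(\Sigma)\,\mu_{\min}(\mathcal A)}\ge d.$$
The spectral density is given by $2\pi f_X(\theta)=\mathcal A(e^{i\theta})^{-1}\Sigma\,(\mathcal A(e^{i\theta})^{-1})^*$. Hence
$$m\ge2\alpha,\qquad M\le\frac{\Lambda_{\max}(\Sigma)}{\mu_{\min}(\mathcal A)}=\frac{2\alpha\omega_*}d.\tag{4.1}$$

### 4.1. The estimates

Observations $X^0,\dots,X^T$ give $N=T-d+1$ equations $\mathcal Y=\mathcal XB^*+E$. Here $\mathcal X$ is as in Section 2.2 with $n=N$, and $B^*=[A_1,\dots,A_d]'$. The parameter $\beta^*=\operatorname{vec}(B^*)$ has length $q=dp^2$. For $W\succ0$, let $\hat\beta$ be any minimizer of
$$-2\beta'\hat\gamma+\beta'\hat\Gamma\beta+\lambda\|\beta\|_1,\tag{4.2}$$
where $\hat\Gamma=W\otimes S$ and $\hat\gamma=(W\otimes\mathcal X')\operatorname{vec}(\mathcal Y)/N$. Least squares corresponds to $W=I$, and log-likelihood to $W=\Sigma^{-1}$.

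### 4.2. Error bounds

Write $\hat\Gamma\sim\mathrm{RE}(a,\tau)$ if $v'\hat\Gamma v\ge a\|v\|^2-\tau\|v\|_1^2$ for all $v$, where $a,\tau>0$.

**Proposition 4.1 (Estimation and prediction error).** *Suppose $\hat\Gamma\sim\mathrm{RE}(a,\tau)$ with $k\tau\le a/32$, and let $\lambda>0$ satisfy $\lambda\ge4\|\hat\gamma-\hat\Gamma\beta^*\|_\infty$. Then $v=\hat\beta-\beta^*$ satisfies*
$$\|v\|\le\frac{3\lambda\sqrt k}a,\quad\|v\|_1\le\frac{12\lambda k}a,\quad v'\hat\Gamma v\le\frac{9\lambda^2k}{2a},\quad|\operatorname{supp}(\tilde\beta)\setminus J|\le\frac{12k}a.$$

**Proposition 4.2 (Restricted eigenvalue).** *Let $N\ge2^{12}d\log(dp)$ and $\tau=2^{15}\alpha\omega_*\log(dp)/N$. With probability at least $1-2e^{-N/(256d)}$, we have $\hat\Gamma\sim\mathrm{RE}(w\alpha,w\tau)$ for every $0<w\le\Lambda_{\min}(W)$.*

**Proposition 4.3 (Deviation condition).** *If $N\ge128\log q$, then with probability at least $1-3/q$,*
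$$\|\hat\gamma-\hat\Gamma\beta^*\|_\infty\le\mathbb Q\sqrt{\frac{\log q}N},\qquad\mathbb Q=\sqrt2\left[\Lambda_{\max}(W\Sigma W)+\frac{\Lambda_{\max}(\Sigma)}{\mu_{\min}(\mathcal A)}\right].$$

Now let $N\succsim\omega_*k\log(dp)$ and $\lambda\ge4\mathbb Q\sqrt{(\log q)/N}$. Then $k\tau\le\alpha/32$ and $2e^{-N/(256d)}\le2/q$. So **for every stable Gaussian VAR($d$), the bounds of Proposition 4.1 hold with $a=\Lambda_{\min}(W)\alpha$ and probability at least $1-5/q$.**

**Comparison with earlier results.** The constants in BM's Proposition 4.1 are $16,64,128,192$. The first term in our $\mathbb Q$ is $\Lambda_{\max}(\Sigma)$ for least squares and $1/\Lambda_{\min}(\Sigma)$ for log-likelihood. Thus our $\mathbb Q$ consists of the first two of their three positive terms.

Their Proposition 4.2 requires $N\succsim\max\{\omega^2,1\}k\log(dp)$. It has tolerance $\alpha\max\{\omega^2,1\}\log(dp)/N$ and failure probability $c_1\exp(-c_2N\min\{\omega^{-2},1\})$, where
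$$\omega=c_3\frac{\Lambda_{\max}(\Sigma)\,\mu_{\max}(\mathcal A)}{\Lambda_{\min}(\Sigma)\,\mu_{\min}(\tilde{\mathcal A})}.$$
Here $\tilde{\mathcal A}(z)=I-\tilde Az$, and $\tilde A$ is the companion matrix of (1.2). For $|z|=1$, the matrix $\tilde{\mathcal A}(z)$ maps $(x,zx,\dots,z^{d-1}x)$ to $(\mathcal A(z)x,0,\dots,0)$. So $\mu_{\min}(\mathcal A)\ge d\,\mu_{\min}(\tilde{\mathcal A})$, and $d\le\omega_*\le\omega/c_3$. With $c_3=2^8$, our sample size, tolerance and probability are each at least as good as theirs.

For $W=\Sigma^{-1}$, BM further assume that $\bar\sigma^i=W_{ii}-\sum_{j\ne i}|W_{ij}|>0$ for all $i$. They obtain $\mathrm{RE}(\alpha\min_i\bar\sigma^i,\tau\max_i\bar\sigma^i)$. By Gershgorin's theorem, this follows on taking $w=\min_i\bar\sigma^i$. Proposition 4.2 itself needs no diagonal dominance.

Two other routes are known. Kock and Callot (2015) derive RE from entrywise concentration of $S$, at the cost of a sample size quadratic in the sparsity. Melnyk and Banerjee (2016) use generic chaining, which covers general norms. Their sample size involves the first power of a spectral ratio along with unspecified constants, so we make no exact comparison.

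**Remarks.** Two points in the printed statements of BM must be read as above.

(a) Their Section 4 states stability on $|z|=1$, but their proof uses that $X^t$ is uncorrelated with later innovations. This is necessary: for the stationary solution of $X^t=2X^{t-1}+\varepsilon^t$, least squares converges to $1/2$.

(b) Their $\bar\sigma^i$ is printed without absolute values, and these are needed. Take $p=2$, $d=1$, $A_1=0$, $W_{11}=W_{22}=1$ and $W_{12}=-1/2$. The printed curvature is then $1/2$ and the tolerance tends to zero, whereas $\Lambda_{\min}(\hat\Gamma)\to1/3$.

## 5. Discussion

The proof shows that the lasso bounds depend on the predictor process only through a lower bound on its spectral matrix and an upper bound on the diagonal of that matrix. Upper tails of the Gram matrix are needed only on its diagonal, which is why $\mathcal M(f_X,k)$ disappears. We neither use nor reprove the two-sided inequalities of BM's Proposition 2.4. We also do not treat their covariance thresholding application, or their remark on replacing $\mathfrak m(f_X)>0$ by a condition on the lag-zero covariance.

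## Appendix: Proofs for Sections 3 and 4

Both models use the standard deterministic lasso argument [Bickel, Ritov and Tsybakov (2009)].

**Lemma A.1.** *Let $\hat\Gamma\succeq0$ satisfy $v'\hat\Gamma v\ge a\|v\|^2$ on $\mathcal C(J)$, with $a>0$. Let $\lambda>0$ satisfy $\lambda\ge4\|\hat\gamma-\hat\Gamma\beta^*\|_\infty$. If $\hat\beta$ minimizes (4.2), then $v=\hat\beta-\beta^*$ satisfies*
$$\|v\|\le\frac{3\lambda\sqrt k}{2a},\quad\|v\|_1\le\frac{6\lambda k}a,\quad v'\hat\Gamma v\le\frac{9\lambda^2k}{4a},\quad|\operatorname{supp}(\tilde\beta)\setminus J|\le\frac{6k}a.$$

**Proof.** Comparing the objective at $\hat\beta$ and $\beta^*$ gives
$$0\le v'\hat\Gamma v\le2v'(\hat\gamma-\hat\Gamma\beta^*)+\lambda\big(\|v_J\|_1-\|v_{J^c}\|_1\big)\le\tfrac32\lambda\|v_J\|_1-\tfrac12\lambda\|v_{J^c}\|_1.$$
So $v\in\mathcal C(J)$ and $a\|v\|^2\le v'\hat\Gamma v\le\frac32\lambda\sqrt k\|v\|$. This gives the first and third bounds, and (1.3) gives the second. Each index in $\operatorname{supp}(\tilde\beta)\setminus J$ contributes more than $\lambda$ to $\|v\|_1$, which gives the fourth. ∎

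**Proof of Proposition 3.1.** Apply Proposition 2.1 with $d=1$ and $s=\lceil256\kappa k\rceil$. Its sample size condition holds because $k\le s\le257\kappa k$. On $\mathcal C(J)$, (1.3) gives $(4M/s)\|v\|_1^2\le(m/4)\|v\|^2$. What remains is $(m/2)\|v\|^2=\alpha_{\rm RE}\|v\|^2$. ∎

**Proof of Proposition 3.2.** By (2.1), $\operatorname{Cov}(E)\preceq\sigma^2I$ with $\sigma^2=2\pi\mathcal M(f_\varepsilon)$. Apply Proposition 2.2(a) with $H=E$. ∎

**Proof of Proposition 3.3.** Bernoulli's inequality gives $k\log(e+p/k)\ge\log p$, so we may assume $n\ge256\log p$. The conclusions of Propositions 3.1 and 3.2 then hold together with probability at least $1-5/p$. Apply Lemma A.1 with $\hat\Gamma=S$ and $\hat\gamma=\mathcal X'Y/n$, for which $\hat\gamma-\hat\Gamma\beta^*=\mathcal X'E/n$. ∎

**Proof of Proposition 4.1.** By (1.3), $v'\hat\Gamma v\ge(a-16k\tau)\|v\|^2\ge(a/2)\|v\|^2$ on $\mathcal C(J)$. Apply Lemma A.1 with $a/2$ in place of $a$. ∎

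**Proof of Proposition 4.2.** Let $r=dp$ and $s=\lfloor N/(2^{11}d\log r)\rfloor$. Then $s\ge2$ and $s\ge N/(2^{12}d\log r)$. Since $e+r/s\le r^2$, Proposition 2.1 applies. By (4.1), $3m/4\ge\alpha$ and $4M/s\le\tau$, so $S\sim\mathrm{RE}(\alpha,\tau)$.

Now $W\otimes S\succeq wI\otimes S$. For $v=(v_1,\dots,v_p)$ with blocks $v_i\in\mathbb R^r$, it follows that
$$v'\hat\Gamma v\ge w\sum_iv_i'Sv_i\ge w\alpha\|v\|^2-w\tau\sum_i\|v_i\|_1^2\ge w\alpha\|v\|^2-w\tau\|v\|_1^2.\qquad∎$$

**Proof of Proposition 4.3.** We have $\hat\gamma-\hat\Gamma\beta^*=\operatorname{vec}(\mathcal X'EW)/N$. Let $\mathcal F_t$ be generated by $\{\varepsilon^u:u\le t\}$. Row $t$ of $\mathcal X$ is $\mathcal F_{t-1}$-measurable. Row $t$ of $EW$ is $(W\varepsilon^t)'$, which is $\mathcal F_t$-measurable, independent of $\mathcal F_{t-1}$, and distributed as $N(0,W\Sigma W)$. Apply Proposition 2.2(b) with $H=EW$ and $\sigma^2=\Lambda_{\max}(W\Sigma W)$, and bound $M$ by (4.1). ∎
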